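\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vspan}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\tilde{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\begin{document}

\title{Classification of Lie groups with few left-invariant metrics}
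\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Lie groups whose left-invariant metrics depend on one or two parameters up to automorphism and scaling. For $k$ parameters, we show that the Lie algebra is a scalar extension of one of dimension at most $2k+3$, and we determine when this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{left-invariant metric} on a simply connected Lie group of dimension $n$ amounts to an inner product on its Lie algebra $\g$. These inner products form the symmetric space $\GL(n,\R)/\Or(n)$. Its quotient by the group $\R^\times\Aut(\g)$ of automorphisms and scalings is the \textit{moduli space} of left-invariant metrics. We write $m(\g)$ for the dimension of the moduli space, that is, for the cohomogeneity of this action. It counts the parameters on which a curvature problem on the group really depends. Milnor's treatment of three-dimensional groups in \cite{Mil} rests on the fact that they have $m(\g)\le 2$.

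This raises the question of which groups have a small moduli space. Lauret proved in \cite{Lau} that $m(\g)=0$ only for abelian Lie algebras, the Iwasawa algebra of $\R H^n$, and the sum of the three-dimensional Heisenberg algebra with an abelian one. Kodama, Takahara, and Tamaru gave another proof in \cite{KTT} and began a systematic study of the action of $\R^\times\Aut(\g)$ (see the survey \cite{Tam}). Cohomogeneity one has been the main test case of their program. It includes most three-dimensional solvable groups (\cite{HT}) and several families in every dimension (\cite{HTT,TT}). To our knowledge, however, no classification has been obtained for any positive value of $m(\g)$.

The orbit foliations that can occur in cohomogeneity one are known. For $\SL(n,\R)/\SO(n)$ they were found by D\'iaz-Ramos, Dom\'inguez-V\'azquez, and Otero (\cite{DDO}), and for all symmetric spaces of noncompact type by Sanmart\'in-L\'opez and Solonenko (\cite{SLS}). Such a list does not say which Lie algebras produce these foliations. What we take from \cite{SLS} is its key idea. A cohomogeneity assumption makes the stabilizer of an algebraic object transitive on a boundary component. A transitive group contains the nilpotent part of an Iwasawa decomposition. The object can therefore be moved into a position where it is described by a few weights. We apply this to the Lie bracket, and we develop a version that works in every cohomogeneity.

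To state our results, we need the following Lie algebras, for which we list only the nonzero brackets:
\begin{itemize}
\item the Heisenberg algebra $\mk h_{2j+1}$, with $[x_i,y_i]=z$ for $1\le i\le j$;
\item the algebra $\mk s_j$ of dimension $2j+1$, with $[x,y_i]=z_i$ for $1\le i\le j$;
\item the free two-step nilpotent algebra $\mk f$ on three generators;
\item the filiform algebra $\mk n_4$, with $[x,y]=z$ and $[x,z]=w$;
\item the Iwasawa algebra $\mk c$ of $\mathbb CH^2$, with $[t,x]=x$, $[t,y]=y$, $[t,z]=2z$, and $[x,y]=z$;
\item the almost abelian algebra $\g_D=\R\ltimes_D\R^{n-1}$ of an operator $D$ on $\R^{n-1}$.
\end{itemize}
We call $D$ \textit{quadratic} if its minimal polynomial has degree two. Its \textit{width} is then the number of its invariant factors of degree two. This is the least rank of $D-\lambda\Id$ if the eigenvalues are real, and $(n-1)/2$ otherwise.

\begin{mainthm}
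Let $\g$ be a finite-dimensional real Lie algebra.
\begin{enumerate}[\normalfont (a)]
\item $m(\g)=1$ if and only if $\g$ is isomorphic to one of the following:
\begin{enumerate}[\normalfont (1)]
\item $\g_D$, where $D$ is quadratic of width one and not nilpotent;
\item $\mk h_5\oplus\R^r$ or $\mk s_2\oplus\R^r$, with $r\ge0$.
\end{enumerate}
\item $m(\g)=2$ if and only if $\g$ is isomorphic to one of the following:
\begin{enumerate}[\normalfont (1)]
\item $\g_D$, where $D$ is quadratic of width two and not nilpotent;
\item $\mk h_7\oplus\R^r$, $\mk s_3\oplus\R^r$, or $\mk f\oplus\R^r$, with $r\ge0$;
\item $\mk{sl}(2,\R)$, $\mk{su}(2)$, $\mk n_4$, or $\mk c$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

The same lists apply to pseudo-Riemannian metrics, because the orbits of maximal dimension fill a Zariski-open set of symmetric forms, and such a set meets every signature. The algebras in (a) also appear in the classification of complex algebras of degeneration level two (\cite{Khu,KV}). A proper degeneration lowers the number of metric parameters (scaling included), so that classification offers a different route to (a). We do not use it.

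Our strategy is as follows. When $m(\g)=1$, we show that a subgroup of $\Aut(\g)$ is transitive on a boundary component. The theorem of \cite{SLS} on transitive groups then reduces the bracket to one of eleven normal forms. When $m(\g)=2$, we study the operators $\ad(x)$. The last family that remains is settled by the two conditions that govern \cite{SLS}: transitivity on a boundary component and transitivity on a sphere. Both arguments depend on a result that measures any cohomogeneity against an Iwasawa decomposition.

\begin{thmA}\label{thm:A}
Let $L$ be a product of real general linear groups, $K_L$ a maximal compact subgroup, and $H\subseteq L$ an algebraic subgroup. The cohomogeneity of $H$ on $L/K_L$ equals the least codimension of $\mk h+\mk n$ in $\mk l$, where $\mk n$ runs through the nilpotent parts of the Iwasawa decompositions of $\mk l$.
\end{thmA}

For transitive $H$, this follows from \cite{SLS}. In general it is close in spirit to the Cartan--Helgason theorem and to Popov's contractions (\cite{Pop}), and it may be familiar to invariant theorists.

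Theorem \ref{thm:A} also gives a structure theorem for all values of $m(\g)$. We say that $\g$ is a \textit{scalar extension} of a subalgebra $\g_0$ if $\g=\g_0\ltimes W$, where $W$ is an abelian ideal on which $\g_0$ acts by scalars. The \textit{core dimension} $c(\g)$ is the least dimension of such a $\g_0$.

\begin{thmA}\label{thm:B}
Every nonabelian real Lie algebra $\g$ satisfies
\[
\frac{c(\g)-3}{2}\le m(\g)<c(\g)\bigl(c(\g)+1\bigr).
\]
Equality holds on the left if and only if $\g$ is isomorphic to $\mk h_{2j+1}\oplus\R^r$ or $\mk s_j\oplus\R^r$ for some $j\ge1$ and $r\ge0$.
\end{thmA}

Thus a family of Lie groups has moduli spaces of bounded dimension exactly when its core dimensions are bounded. We do not give explicit lists for $m(\g)\ge3$.

Finally, Hashinaga and Tamaru showed in \cite{HT} that a metric on a three-dimensional solvable group is a solvsoliton precisely when its $\R^\times\Aut(\g)$-orbit is minimal. This fails in dimension four (\cite{Has}). We prove in Corollary \ref{cor:soliton} that it holds whenever $m(\g)=1$.

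Section \ref{sec:prelim} fixes notation and computes the examples. Section \ref{sec:iwasawa} treats transitive groups and proves Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:core}, and the Main theorem in Section \ref{sec:solving}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frames and semi-invariants}

From now on, $\g$ is a nonabelian Lie algebra of dimension $n$. Let $d=d(\g)$ be the cohomogeneity of $\Aut(\g)$ on the space of inner products. The norm of the bracket is invariant under automorphisms but changes under scaling, so
\[
d(\g)=m(\g)+1.
\]

A \textit{frame} is a basis $e=(e_1,\dots,e_n)$ of $\g$. It has a dual basis $(e^i)$, a flag $F_i=\vspan(e_1,\dots,e_i)$, and an array of structure constants $\mu_e=(e^k[e_i,e_j])$. The arrays $\mu_e$ form an orbit $\mathcal O$ of $\GL(n,\R)$ with stabilizer $\Aut(\g)$. We use the word \textit{generic} for the members of a nonempty Zariski-open set.

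Upper triangular matrices $b$ act on frames by $e\mapsto eb$ without changing the flag. We write $N$ for the group of unipotent ones. A \textit{semi-invariant of weight} $\sum\chi_i\ve_i$ is a nonzero rational function $f$ on $\mathcal O$ with $f(\mu_{eb})=f(\mu_e)\prod b_{ii}^{\chi_i}$. For example, if $n\ge3$, each of the functions
\begin{equation}\label{eq:basic}
f_1=e^n[e_1,e_2],\qquad f_2=e^n[e_1,[e_1,e_2]],\qquad \tr\bigl(\ad(e_1)^k\bigr)
\end{equation}
is either zero or a semi-invariant. Their weights are $\alpha=\ve_1+\ve_2-\ve_n$, $\alpha+\ve_1$, and $k\ve_1$, respectively. For $\varphi\in\g^*$ we put $\omega_\varphi(u,v)=\varphi[u,v]$.

\begin{lem}\label{lem:elementary}
\leavevmode
\begin{enumerate}[\normalfont (a)]
\item If every plane in a Lie algebra is a subalgebra, then $[u,v]=\kappa(u)v-\kappa(v)u$ for a linear form $\kappa$. The algebra is then abelian or isomorphic to $\g_{\Id}$.
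\item If $\g$ is nilpotent and $[x,[x,y]]\in\vspan(x,y)$ for all $x,y$, then $\g$ is two-step nilpotent.
\item If $\g$ is two-step nilpotent and every $\omega_\varphi$ has rank at most two, then $\g$ is isomorphic to $\mk s_j\oplus\R^r$ or $\mk f\oplus\R^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \cite[Ex.~1.7]{Mil}. In (b), generic $x,y$ are independent modulo $[\g,\g]$, so $[x,[x,y]]$ vanishes identically. Then $[x,[y,z]]$ is alternating, and the Jacobi identity reads $3[x,[y,z]]=0$. For (c), recall that a linear space of decomposable $2$-forms either has a common factor $\xi$ or is $\Lambda^2$ of a three-dimensional space. In the first case $\ker\xi$ is an abelian ideal and we obtain $\mk s_j\oplus\R^r$. The second case gives $\mk f\oplus\R^r$.
\end{proof}

\subsection{The examples}

The following computations are standard.

\begin{prop}\label{prop:examples}
\leavevmode
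\begin{enumerate}[\normalfont (a)]
\item $d(\g_{\Id})=1$. If $D$ is quadratic of width $j$ and not nilpotent, then $d(\g_D)=j+1$.
\item $d(\mk h_{2j+1}\oplus\R^r)=d(\mk s_j\oplus\R^r)=j$.
\item $d=3$ for $\mk f\oplus\R^r$, $\mk n_4$, $\mk{sl}(2,\R)$, and $\mk{su}(2)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\g_D$ has two abelian ideals of codimension one, their intersection is central and contains $[\g,\g]$, so $\g_D\cong\mk h_3\oplus\R^{n-3}$. In all other cases the ideal $I=\R^{n-1}$ is preserved by automorphisms. Given an inner product, take a unit normal $x$ to $I$ and write $\ad(x)|_I$ in an orthonormal basis. This identifies the classes of inner products with $C(D)$ modulo $\Or(n-1)$ and sign, where $C(D)$ is the set of nonzero multiples of conjugates of $D$.

Let $D$ be quadratic of width $j$. If it has real eigenvalues $a\ne b$, its conjugates are orthogonally conjugate to $\left(\begin{smallmatrix}a\Id&X\\0&b\Id\end{smallmatrix}\right)$ and are classified by the $j$ singular values of $X$. If it has a single eigenvalue $a$, we use the $j$ nonzero singular values of $D-a\Id$. If $D=a\Id+bJ$ with $J^2=-\Id$, an inner product is the real part of the sum of a positive Hermitian form and a complex symmetric form. Takagi's factorization again gives $j$ parameters. Passing to multiples adds one parameter unless $D$ is nilpotent. This proves (a) and the claim for $\mk s_j$ with $j\ge2$. For $\mk n_4$, the set $C(D)$ has dimension $6$ and its members are orthogonally conjugate to strictly triangular $3\times3$ matrices, so $d=3$.

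If $\g$ is two-step nilpotent with center $\mk z$, an inner product is determined up to automorphism by those it induces on $\g/\mk z$ and $[\g,\g]$. For $\mk h_{2j+1}\oplus\R^r$, the invariants are the $j$ singular values of a nondegenerate skew form. For $\mk f\oplus\R^r$, they are the three singular values of $\Lambda^2(\g/\mk z)\to[\g,\g]$. For the two simple algebras, Milnor frames (\cite[\S4]{Mil}) give $d\le3$, while $\dim\Aut(\g)=3$ gives $d\ge6-3$.
\end{proof}

\section{Cohomogeneity and the Iwasawa decomposition}\label{sec:iwasawa}

Throughout this section, $L=\GL(n_1,\R)\times\dots\times\GL(n_r,\R)$ is a block-diagonal subgroup of $\GL(n,\R)$, with $K_L=L\cap\Or(n)$ and $N_L=L\cap N$. We have $L/K_L=B_L\times\R^r$, where $B_L=\prod\SL(n_i,\R)/\SO(n_i)$ is a boundary component of $\SL(n,\R)/\SO(n)$. All representations are algebraic.

\subsection{Transitive groups}

We need the theorem of Sanmart\'in-L\'opez and Solonenko only for split groups, where it takes the following form.

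\begin{thm}[\cite{SLS}]\label{thm:SLS}
Let $G/K$ be a symmetric space of noncompact type with $G$ split. If a Lie subgroup $H\subseteq G$ acts transitively on it, then $\mk h\supseteq\mk a\oplus\mk n$ for some Iwasawa decomposition $\mk k\oplus\mk a\oplus\mk n$ of the Lie algebra of $G$.
\end{thm}

\begin{lem}\label{lem:admissible}
Let $v$ be a vector in a representation of $L$. Suppose that the characters by which the center of $L$ acts on the nonzero components of $v$ span a space of dimension $j$. If the stabilizer $L_v$ acts on $L/K_L$ with cohomogeneity at most $j$, then $v$ is annihilated by the nilpotent part of some Iwasawa decomposition of $\mk l$.
\end{lem}

\begin{proof}
An element of $L_v$ that fixes a point of $B_L$ has the form $zk$, where $z$ is central with positive entries and $k$ lies in a compact subgroup. Since $k$ preserves a norm on each eigenspace of the center, $\chi(z)=1$ for every character $\chi$ occurring in $v$. So the isotropy group of any point of $B_L$ has orbits of codimension at least $j$ in $\R^r$. By assumption, $L_v$ must then have an open orbit in $B_L$. As it acts isometrically, it is transitive.

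By Theorem \ref{thm:SLS}, the projection of $\mk l_v$ to $[\mk l,\mk l]$ contains some $\mk a\oplus\mk n$. The preimage of $\mk a\oplus\mk n$ in $\mk l_v$ has derived algebra $\mk n$, so $\mk n\subseteq\mk l_v$.
\end{proof}

\subsection{Arbitrary cohomogeneity}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume first that $H=L_v$ for a vector $v$, and let $X$ be the Zariski closure of $L\cdot v$. It is irreducible. The cohomogeneity of $H$ is the least codimension $\delta$ of a $K_L$-orbit in $L\cdot v$. The other number in the theorem is the least codimension $k$ of an $N_L$-orbit in $L\cdot v$. By Rosenlicht's theorem (see \cite{PV}), $k$ is the transcendence degree of $\R(X)^{N_L}$.

Put $a_t=\operatorname{diag}(t^{-1},\dots,t^{-n})$. As $t\to\infty$, the subspaces $\Ad(a_t)\mk k_L$ converge to $\mk n_L$. Hence, for $w\in L\cdot v$ and large $t$, we have $\dim K_L\cdot a_t^{-1}w\ge\dim N_L\cdot w$. This shows $\delta\le k$.

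The denominators of an element of $\R(X)^{N_L}$ form an $N_L$-stable ideal of $\R[X]$, which contains a nonzero invariant because $N_L$ is unipotent. So $\R(X)^{N_L}$ is the quotient field of $\R[X]^{N_L}$. We can thus find algebraically independent highest weight vectors $h_1,\dots,h_k\in\R[X]$. The module generated by $h_i$ has a $K_L$-invariant inner product with orthogonal weight spaces and $\|h_i\|=1$. Let $Q_i$ be the sum of the squares of an orthonormal basis of weight vectors containing $h_i$. Then $Q_i$ is $K_L$-invariant. For one of the two choices $b_t=a_t^{\pm1}$, the highest weight dominates in all these modules:
\[
Q_i(b_tw)=t^{2m_i}\bigl(h_i(w)^2+o(1)\bigr)\quad\text{as }t\to\infty,
\]
where $h_i(b_tw)=t^{m_i}h_i(w)$.

Suppose that $P(Q_1,\dots,Q_k)=0$ on $X$ for a nonzero polynomial $P$. Give the $i$th variable degree $2m_i$, and let $P_0$ be the part of $P$ of top degree. Letting $t\to\infty$ yields $P_0(h_1^2,\dots,h_k^2)=0$, which is impossible. So the $Q_i$ are algebraically independent, and their differentials are independent on a dense open subset of $L\cdot v$. Therefore $\delta\ge k$.

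In general, Chevalley's theorem realizes $H$ as the stabilizer of a line, on which it acts by a character $\chi$. The graph of $\chi^{-1}$ is the stabilizer of a vector in $L\times\GL(1,\R)$. The differential of $\chi$ vanishes on compact and on nilpotent elements, so passing to the graph increases both numbers in the theorem by one.
\end{proof}

\begin{cor}\label{cor:count}
\leavevmode
\begin{enumerate}[\normalfont (a)]
\item At most $d$ rational $N$-invariant functions on $\mathcal O$ are algebraically independent.
\item The weights of the semi-invariants span a space of dimension at most $d$.
\item Suppose that $N$ transforms certain structure constants among themselves through a group of dimension $a$. If their joint values form a set of dimension at least $b$, then $d\ge b-a$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) was shown above. Semi-invariants with linearly independent weights are algebraically independent, since distinct monomials in them have distinct weights. This gives (b). In (c), Rosenlicht's theorem provides $b-a$ independent invariants on the closure of the set of values, and we pull them back to $\mathcal O$.
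\end{proof}

\subsection{Passing to a boundary component}\label{sec:reduced}

Let $n\ge3$, and let $e$ be a frame with $f_1\ne0$. Put $\varphi=e^n$ and
\[
U=F_2,\qquad W=\{w\in\ker\varphi\mid\omega_\varphi(w,U)=0\},\qquad Z=[U,U].
\]
Then $\g=U\oplus W\oplus Z$. Project $e_1,e_2$ to $U$, the vectors $e_3,\dots,e_{n-1}$ to $W$, and $e_n$ to $Z$. The result is a frame $\te$, and we call $e$ \textit{reduced} if $e=\te$. Take $L=\GL(2,\R)\times\GL(n-3,\R)\times\GL(1,\R)$. This group maps reduced frames to reduced frames. Replacing $e$ by $eb$, with $b$ upper triangular, multiplies $\te$ by the block-diagonal part of $b$.

\begin{lem}\label{lem:boundary}
If $e$ is reduced, the stabilizer of $\mu_e$ in $L$ acts on $L/K_L$ with cohomogeneity at most $d$.
\end{lem}

\begin{proof}
Let $k$ be that cohomogeneity. By the proof of Theorem \ref{thm:A}, there are $k$ algebraically independent $N_L$-invariant polynomial functions on $L\cdot\mu_e$. By complete reducibility, they extend to $N_L$-invariant polynomials $h_i$ in all structure constants. The functions $\mu_{e'}\mapsto h_i(\mu_{\te'})$ on $\mathcal O$ are rational, $N$-invariant, and regular where $f_1\ne0$. They restrict to $h_i$ on $L\cdot\mu_e$, so they are algebraically independent. Corollary \ref{cor:count}(a) gives $k\le d$.
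\end{proof}

\section{The core of a Lie algebra}\label{sec:core}

In this section we prove Theorem \ref{thm:B}. We remove one or two basis vectors at a time from a subspace $W$, gaining a new weight at each step, until $\GL(W)$ acts by automorphisms. The procedure is an explicit form of the local structure theorem of Brion, Luna, and Vust (\cite{BLV}). The sharp constant comes from the next lemma, a variant of the argument of Duflo and Vergne (\cite{DuV}).

Let $2s$ be the largest rank of $\omega_\varphi|_{\ker\varphi}$ over all $\varphi\in\g^*$.

\begin{lem}\label{lem:DV}
Suppose that $\varphi\ne0$ and $\omega_\varphi|_{\ker\varphi}$ has rank $2s$. Then every plane in its radical $W$ is a subalgebra.
\end{lem}

\begin{proof}
Take $w,w'\in W$ and $\psi\in\g^*$ vanishing on both. Put $\varphi_t=\varphi+t\psi$. Choose a basis of a complement of $W$ in $\ker\varphi$, and deform it smoothly to vectors $u_1(t),\dots,u_{2s}(t)\in\ker\varphi_t$. The pairings of $u_i(t)$ with $w$ and $w'$ under $\omega_{\varphi_t}$ are $O(t)$. Hence the Pfaffian of $\omega_{\varphi_t}$ on $u_1(t),\dots,u_{2s}(t),w,w'$ equals $Ct\,\psi[w,w']+O(t^2)$ with $C\ne0$. It vanishes by the maximality of $s$, so $\psi[w,w']=0$.
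\end{proof}

If $s=0$, then $\g\cong\g_{\Id}$ by Lemma \ref{lem:elementary}(a), and $c(\g)=1$. Assume from now on that $s\ge1$.

A \textit{splitting of type} $(p,q)$ assigns to a generic flag a decomposition $\g=V\oplus W$ such that:
\begin{itemize}
\item $F_p\subseteq V$ and $F_p\oplus W=F_{n-q}$;
\item every plane in $W$ is a subalgebra;
\item $V$ and $W$ depend only on the $F_i$ with $i\le p$ or $i\ge n-q$, and in a frame they are given by rational functions of the structure constants.
\end{itemize}
Call the indices $p<i\le n-q$ \textit{inner} and the others \textit{outer}. In this section, $\te_i$ is the projection of $e_i$ to $W$ if $i$ is inner, and to $V$ if $i$ is outer. These vectors form a frame. Replacing $e$ by $eb$ multiplies $\te_i$ by $b_{ii}$ and adds a combination of earlier vectors of the same kind. The flag induced on $W$ can be varied freely without changing the splitting or the flag induced on $V$.

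For $1\le i\le s$, the Pfaffian $P_i$ of $(e^n[e_a,e_b])_{a,b\le2i}$ is a semi-invariant of weight $\ve_1+\dots+\ve_{2i}-i\ve_n$. By Lemma \ref{lem:DV}, we obtain a splitting of type $(2s,1)$ by putting
\begin{equation}\label{eq:initial}
V=F_{2s}\oplus\R[e_1,e_2],\qquad W=\text{the radical of }\omega_{e^n}|_{\ker e^n}.
\end{equation}

\begin{lem}\label{lem:step}
For any splitting, one of the following holds.
\begin{enumerate}[\normalfont (i)]
\item For a generic flag, $\g=V\ltimes W$ is a scalar extension.
\item There are a semi-invariant and a new splitting in which one or two inner indices have become outer. The weight of the semi-invariant involves these indices and no index that is still inner.
\end{enumerate}
If $V$ is not a subalgebra for generic flags, then {\normalfont(ii)} holds with only one new outer index.
\end{lem}

\begin{proof}
We may assume $W\ne0$. Write $\pi$ for the projection to $W$, and put $w=\te_{p+1}$ and $\eta=\te^{\,n-q}|_W$. Below, $a,b,k$ are outer indices, and an object vanishes if it does so for all frames.

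\textsc{Case 1:} some vector $u=\pi[\te_a,\te_b]$ does not vanish. Choose one with $a+b$ minimal. A triangular change of frame then only rescales $u$. By varying the flag on $W$, we see that $\eta(u)$ does not vanish, so it is a semi-invariant of weight $\ve_a+\ve_b-\ve_{n-q}$. Put $V'=V\oplus\R u$ and $W'=\ker\eta$. This is a splitting of type $(p,q+1)$.

\textsc{Case 2:} some linear form $\psi=\te^{\,k}[\te_a,\cdot\,]|_W$ does not vanish. Choose one with $k-a$ maximal, so that again $\psi$ is only rescaled. Then $\psi(w)$ is a semi-invariant of weight $\ve_a+\ve_{p+1}-\ve_k$. Put $V'=V\oplus\R w$ and $W'=\ker\psi$. This is a splitting of type $(p+1,q)$.

\textsc{Case 3:} $[W,W]$ does not vanish. We argue as in Case 2, with the form $\kappa$ of Lemma \ref{lem:elementary}(a) in place of $\psi$. The weight is $\ve_{p+1}$.

\textsc{Case 4:} some operator $T=\pi\circ\ad(\te_a)|_W$ is not always scalar. Choose $a$ minimal. A triangular change of frame rescales $T$ and adds a scalar to it. Since $\eta(w)=0$, the function $\eta(Tw)$ is a semi-invariant of weight $\ve_a+\ve_{p+1}-\ve_{n-q}$. Put $V'=V\oplus\vspan(w,Tw)$ and $W'=\ker\eta\cap\ker(\eta\circ T)$. Adding a scalar to $T$ does not change these spaces, and they form a splitting of type $(p+1,q+1)$.

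If none of the four cases occurs, then (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\g=\g_0\ltimes W$ be a scalar extension with $\dim\g_0=c=c(\g)$. Then $\GL(W)\subseteq\Aut(\g)$. Fix a basis of $\g_0$. Modulo $\GL(W)$, an inner product is determined by the Gram matrix of this basis and the Gram matrix of its orthogonal projection to $W$. Hence $d\le c(c+1)$, which is the upper bound.

The lower bound is strict if $s=0$, so let $s\ge1$. Starting from \eqref{eq:initial}, apply Lemma \ref{lem:step} until (i) holds. Together with $P_1,\dots,P_s$, this produces a list of $j$ semi-invariants, and the final $V$ has dimension at most $2j+1$. Each weight in the list involves an index other than $1$ that occurs in no earlier weight. So these weights are linearly independent, even together with $\ve_1$. Corollary \ref{cor:count}(b) gives
\[
c\le2j+1\le2d+1=2m(\g)+3.
\]

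Suppose that $c=2d+1$. Then $j=d$, and every step removes two indices, whatever choices are made. The weight of every semi-invariant lies in the span of our list, which contains $\alpha$ but not $\ve_1$. Therefore the traces in \eqref{eq:basic} and the function $f_2$ vanish. By Engel's theorem and Lemma \ref{lem:elementary}(b), $\g$ is two-step nilpotent. In particular, $2s$ is the largest rank of the forms $\omega_\varphi$ on $\g$.

If $\dim[\g,\g]=1$, then $\g\cong\mk h_{2s+1}\oplus\R^r$. If $s=1$, we apply Lemma \ref{lem:elementary}(c) and exclude $\mk f\oplus\R^r$, whose core dimension is even. Suppose finally that $s\ge2$ and $\dim[\g,\g]\ge2$. A generic $F_{2s}$ meets $[\g,\g]$ trivially and has $\dim[F_{2s},F_{2s}]\ge2$. Thus $V$ in \eqref{eq:initial} is not a subalgebra, and the first step can be chosen to remove only one index. This is a contradiction.

Conversely, a scalar extension that is nilpotent is a direct sum. So $\mk h_{2j+1}\oplus\R^r$ and $\mk s_j\oplus\R^r$ have $c=2j+1$, and they have $d=j$ by Proposition \ref{prop:examples}.
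\end{proof}

\section{Solving the classification problem}\label{sec:solving}

\subsection{One parameter}

\begin{prop}\label{prop:one}
If $d(\g)=2$, then $\g$ is listed in part {\normalfont(a)} of the Main theorem.
\end{prop}

\begin{proof}
Since $\g\not\cong\g_{\Id}$, some plane is not a subalgebra. So $n\ge3$ and reduced frames exist. We use the notation of Subsection \ref{sec:reduced}. The bracket has a nonzero component in $\Lambda^2U^*\otimes Z$. It has another nonzero component, since otherwise $\g\cong\mk h_3\oplus\R^{n-3}$ and $d=1$. The center of $L$ acts on these two components by independent characters. Lemmas \ref{lem:boundary} and \ref{lem:admissible} now show that, after a change of bases in $U$ and $W$, the bracket is annihilated by all strictly lower triangular matrices in $\mk l$. It is therefore a sum of lowest weight vectors of irreducible $L$-modules.

Write $x,y,w,w',v,z$ for $e_1,e_2,e_3,e_4,e_{n-1},e_n$, where $w,w',v$ are used only when they lie in $W$. Rescale so that $[x,y]=z$. In a reduced frame, $[U,U]=Z$ and $[U,W]\subseteq U\oplus W$. Each remaining block of $\Lambda^2\g^*\otimes\g$ is irreducible or is the sum of an irreducible trace-free part and a trace part. The following table lists all their lowest weight vectors. Here $a,b,c$ are constants, and $\beta$ is the weight of the corresponding structure constants.

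\begin{center}
\begin{tabular}{rll}
\toprule
Row & Brackets & $\beta-\alpha$\\
\midrule
1 & $[w,w']=cz$ & $-\ve_1-\ve_2+\ve_3+\ve_4$\\
2 & $[x,w]=cv$ \ ($n\ge5$) & $-\ve_2+\ve_3-\ve_{n-1}+\ve_n$\\
3 & $[x,z]=ay+bz$, \ $\ad(x)|_W=c\Id$ & $-\ve_2+\ve_n$, or twice this\\
4 & $[x,z]=cv$ & $-\ve_2-\ve_{n-1}+2\ve_n$\\
5 & $[x,w]=cy$ & $-2\ve_2+\ve_3+\ve_n$\\
6 & $\ad(w)=a,b,c$ on $U$, $\vspan(e_4,\dots,e_{n-1})$, $Z$ & $-\ve_1-\ve_2+\ve_3+\ve_n$\\
7 & $[w,w']=cv$ \ ($n\ge6$) & $-\ve_1-\ve_2+\ve_3+\ve_4-\ve_{n-1}+\ve_n$\\
8 & $[w,w']=cy$ & $-\ve_1-2\ve_2+\ve_3+\ve_4+\ve_n$\\
9 & $[w,z]=cy$ & $-\ve_1-2\ve_2+\ve_3+2\ve_n$\\
10 & $[z,w]=cv$ \ ($n\ge5$) & $-\ve_1-\ve_2+\ve_3-\ve_{n-1}+2\ve_n$\\
11 & $\ad(z)=a,b$ on $U$, $W$ & $-\ve_1-\ve_2+2\ve_n$\\
\bottomrule
\end{tabular}
\end{center}

Say that a row \textit{occurs} if, in some reduced frame, the bracket has a nonzero component in one of the irreducible modules belonging to that row. The coefficient of the lowest weight vector in $\mu_{\te}$ is then a semi-invariant of weight $\beta$. The coordinates of $\alpha$ and of each $\beta$ add up to $1$, and entries from different rows of the last column are not proportional. Thus two different rows together with $\alpha$ would give three independent weights. By Corollary \ref{cor:count}(b), exactly one row occurs, even if we vary the reduced frame. In our frame, the bracket consists of $[x,y]=z$ and that row.

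Rows 8--11 violate the Jacobi identity. To see this, use $(x,w,w')$ for row 8, $(x,y,w)$ for rows 9 and 10, and $(x,y,z)$ and $(x,y,w)$ for row 11.

Next, row 3 occurs whenever $[u,[u,u']]\notin\vspan(u,u')$ for some $u,u'$. Indeed, take $e_1=u$ and $e_2=u'$, and choose $e^n$ to be nonzero on both $[u,u']$ and $[u,[u,u']]$. This excludes rows 4 and 5, by means of the pairs $(x,y)$ and $(x,w)$. In row 6, the Jacobi identity gives $c=2a$. If $a\ne0$, the pair $(x+w,y)$ has $[u,[u,u']]=a^2y+3az$. If $a=0$, the pair $(x+w,y+w')$ has $[u,[u,u']]=b^2w'\ne0$. So row 6 is excluded too. In row 7, replacing $e^n$ by $e^n+e^{n-1}$ makes row 1 occur.

Rows 1 and 2 give $\mk h_5\oplus\R^{n-5}$ and $\mk s_2\oplus\R^{n-5}$. Row 3 gives $\g_D$, where $D$ is not nilpotent and is the direct sum of a cyclic $2\times2$ block and a scalar. If its minimal polynomial had degree three, then $x,u,Du,D^2u$ would be independent for some $u$. Row 4 would then occur in a reduced frame beginning with $x,u$. Hence $D$ is quadratic of width one.
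\end{proof}

\subsection{Two parameters}

For nonzero $x\in\g$, let $T_x$ be the operator induced by $\ad(x)$ on $\g/\R x$. We first treat the case where some $T_x$ has a minimal polynomial of large degree.

\begin{lem}\label{lem:cubic}
If $d\le3$ and the minimal polynomial of some $T_x$ has degree at least three, then $\g\cong\mk n_4$.
\end{lem}

\begin{proof}
We have $n\ge4$. Put $T=\ad(e_1)$, and consider $f_1$, $f_2$, and
\begin{align*}
f_3&=e^n(Te_2)\,e^{n-1}(T^2e_2)-e^{n-1}(Te_2)\,e^n(T^2e_2),\\
f_4&=e^n(Te_2)\,e^n(T^2e_3)-e^n(Te_3)\,e^n(T^2e_2).
\end{align*}
For $e_1=x$, there is a vector $y$ with $x,y,Ty,T^2y$ independent. There is also a covector $\varphi$ with $\varphi(x)=0$ and $\varphi,\varphi T,\varphi T^2$ independent. So none of the four functions vanishes identically. They are semi-invariants of weights
\[
\alpha,\qquad\alpha+\ve_1,\qquad3\ve_1+2\ve_2-\ve_{n-1}-\ve_n,\qquad3\ve_1+\ve_2+\ve_3-2\ve_n.
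\]
These are independent when $n\ge5$, so $n=4$.

Suppose that $\g$ is not nilpotent. Then a generic $T_x$ is cyclic and not nilpotent, so its conjugates and their multiples form a set of dimension $7$. The group $N$ acts on the matrix entries of $T_{e_1}$ through a group of dimension $3$. Corollary \ref{cor:count}(c) gives $d\ge4$, a contradiction. Thus $\g$ is nilpotent of dimension four and not two-step nilpotent, which means that $\g\cong\mk n_4$.
\end{proof}

We say that $\g$ is of \textit{graded type} if $\g=\R x\oplus\g_1\oplus\g_2$, where $\ad(x)$ acts on $\g_i$ as multiplication by $i$ and $[\g_1,\g_1]\ne0$.

\begin{lem}\label{lem:quadratic}
Suppose that the minimal polynomial of every $T_x$ has degree at most two. Then $\g$ is two-step nilpotent, simple of dimension three, of graded type, or isomorphic to $\g_D$ with $D$ scalar or quadratic.
\end{lem}

\begin{proof}
If $\g$ is nilpotent, then $T_x^2=0$ and Lemma \ref{lem:elementary}(b) applies. Otherwise take a regular element $x$, with Fitting decomposition $\g=\mk t\oplus I$. Here $\mk t$ is a Cartan subalgebra, $[\mk t,I]\subseteq I$, and $\ad(x)$ is invertible on $I\ne0$.

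Suppose $\dim\mk t\ge2$. The minimal polynomial of $T_x$ is then $\lambda(\lambda-a)$ with $a\ne0$. So $\ad(x)=a\Id$ on $I$, and $[I,I]=0$ because $2a$ is not an eigenvalue. Also $[\mk t,x]\subseteq\R x$, which forces $[\mk t,x]=0$ as $\mk t$ is nilpotent. The same holds for all elements of $\mk t$ near $x$. Hence $\mk t$ is abelian and acts on $I$ by scalars, and $\g\cong\g_D$ for a projection $D$.

Suppose $\mk t=\R x$. If $[I,I]=0$, we are done. Otherwise $\ad(x)|_I$ has two distinct complex eigenvalues $a,b$, and up to order $b=2a$ or $b=-a$. In particular, it is semisimple. If $b=2a$, both eigenvalues are real and $\g$ is of graded type. If $b=-a$, we complexify. The eigenspaces $\g_{\pm a}$ are abelian, and $[u,v]=\gamma(u,v)x$ for a nonzero pairing $\gamma$ between them. The Jacobi identity gives $\gamma(u,v)u'=\gamma(u',v)u$ for $u,u'\in\g_a$ and $v\in\g_{-a}$. So $\g_a$ is a line, and likewise $\g_{-a}$. Thus $\g$ is simple of dimension three.
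\end{proof}

\begin{lem}\label{lem:twostep}
If $\g$ is two-step nilpotent and $d\le3$, then $\g$ is the sum of $\mk h_{2j+1}$, $\mk s_j$, or $\mk f$ with an abelian algebra.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:elementary}(c), $\dim[\g,\g]\ge2$ and some $\omega_\varphi$ has rank at least four. So $n\ge6$. For a generic frame, the restrictions of $\omega_{e^{n-1}}$ and $\omega_{e^n}$ to $F_4$ are independent, and the second is nondegenerate. They span a plane in $\Lambda^2(\R^4)^*$ on which the Pfaffian quadratic form is not zero.

The group $\SL(4,\R)$ acts on $\Lambda^2(\R^4)^*$ as $\SO^0(3,3)$. By Witt's theorem, the orbit of our plane has codimension at most one in the eight-dimensional Grassmannian. The orbit of the pair of forms under $\GL(4,\R)\times\GL(2,\R)$ thus has dimension at least $7+4$. The group $N$ acts on such pairs through a group of dimension $6+1$. Corollary \ref{cor:count}(c) gives $d\ge4$, a contradiction.
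\end{proof}

\begin{lem}\label{lem:graded}
If $\g$ is of graded type, then $d\ge3$, with equality exactly when $\g\cong\mk c$.
\end{lem}

\begin{proof}
Put $I=\g_1\oplus\g_2=[\g,\g]$, and let $\nu\in\Lambda^2\g_1^*\otimes\g_2$ be its bracket. Let $\Gamma$ be the stabilizer of $\nu$ in $L=\GL(\g_1)\times\GL(\g_2)$. Comparing eigenvalues shows that every automorphism preserves $x+I$. The group $\exp(\ad I)$ is transitive on $x+I$, and the stabilizer of $x$ in $\Aut(\g)$ is $\Gamma$. So it suffices to consider inner products with $x\perp I$, modulo $\Gamma$.

Such an inner product consists of the length of $x$, inner products on $I/\g_2\cong\g_1$ and on $\g_2$, and the linear map $\g_1\to\g_2$ whose graph is orthogonal to $\g_2$. Therefore
\[
d=1+d_1+d_2,
\]
where $d_1$ is the cohomogeneity of $\Gamma$ on $L/K_L$, and $d_2$ is that of a principal isotropy group $\Gamma_0$ on $\Hom(\g_1,\g_2)$. Both are positive, because norms are invariant.

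Suppose $d=3$. Since $d_1=1$, Lemma \ref{lem:admissible} shows that $\nu$ is an extreme weight vector of an irreducible module. That is, $\nu=\xi\wedge\xi'\otimes z$. Since $d_2=1$, the group $\Gamma_0$ is transitive on the unit sphere of $\Hom(\g_1,\g_2)$. But it preserves the plane $\vspan(\xi,\xi')\otimes z$. Hence $\dim\g_1=2$ and $\dim\g_2=1$, so $\g\cong\mk c$. Conversely, for $\mk c$ we have $\Gamma\cong\GL(2,\R)$ and $\Gamma_0\cong\Or(2)$, which gives $d_1=d_2=1$.
\end{proof}

\begin{proof}[Proof of the Main theorem]
Abelian algebras have $m=0$, and all others have $m=d-1$. The listed algebras have the stated values of $m$ by Proposition \ref{prop:examples} and Lemma \ref{lem:graded}. Proposition \ref{prop:one} completes (a).

Suppose $d=3$. By Lemmas \ref{lem:cubic}--\ref{lem:graded}, either $\g$ is one of the four algebras in (b)(3), or it is $\g_D$ with $D$ scalar or quadratic and not nilpotent, or it is the sum of $\mk h_{2j+1}$, $\mk s_j$, or $\mk f$ with an abelian algebra. In the last two cases, Proposition \ref{prop:examples} leaves exactly the algebras in (b)(1) and (b)(2).
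\end{proof}

\subsection{Solvsolitons and minimal orbits}

An inner product on a solvable Lie algebra is a \textit{solvsoliton} if its Ricci operator is the sum of a scalar and a derivation.

\begin{cor}\label{cor:soliton}
If $m(\g)=1$, then an inner product on $\g$ is a solvsoliton if and only if its $\R^\times\Aut(\g)$-orbit is a minimal submanifold of $\GL(n,\R)/\Or(n)$.
\end{cor}

\begin{proof}
Let $\mk z$ be the center of $\g$, and let $I$ be the abelian ideal of codimension one when there is one. Consider the following partial flags, with Levi subgroup $L$, and the following groups $H_0$:
\begin{itemize}
\item for $\g_D$, the flag $I\subset\g$ and the centralizer of $D$ in $\SL(I)$;
\item for $\mk h_5\oplus\R^r$, the flag $[\g,\g]\subseteq\mk z\subset\g$ and $\operatorname{Sp}(4,\R)\times\SL(r,\R)$;
\item for $\mk s_2\oplus\R^r$, the flag $[\g,\g]\subseteq\mk z\subset I\subset\g$ and $\SL(2,\R)\times\SL(r,\R)$, with $\SL(2,\R)$ acting on both $I/\mk z$ and $[\g,\g]$.
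\end{itemize}
In each case, $\R^\times\Aut(\g)$ contains $H_0$, the identity component of the center of $L$, and the unipotent radical of the stabilizer of the flag. Moreover, $H_0$ acts on $B_L$ with cohomogeneity one. Up to the flat factor of scalings, the components of the orbits are thus the canonical extensions of those of $H_0$. Canonical extension preserves the mean curvature vector (\cite{DV}), so we may work in $B_L$.

Suppose $\g=\g_D$ with $D$ not semisimple. The orbits are level sets of the norm of the nilpotent part of $D$, which has rank one. They are horospheres, so none is minimal. In all other cases, $H_0$ has a totally geodesic orbit. It consists of the metrics for which $D$ is normal or, in the nilpotent cases, for which the two singular values in Proposition \ref{prop:examples} agree. The remaining orbits are tubes around it, or equidistant curves of a geodesic in $\R H^2$. Their mean curvature is nonzero, since the distance function is convex and its Hessian is not zero.

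It remains to identify the solvsolitons. By \cite{Arr}, a metric on $\g_D$ is a solvsoliton if and only if $D$ is normal, or $D$ is nilpotent and $[D,[D,D^t]]\in\R D$. For $D^2=0$, the latter condition says that the nonzero singular values agree. On $\mk h_5\oplus\R^r$, the Ricci operator is $-\lambda_i^2/2$ on the plane with singular value $\lambda_i$, is $(\lambda_1^2+\lambda_2^2)/2$ on $[\g,\g]$, and is zero on the remaining directions. It differs from a derivation by a scalar exactly when $\lambda_1=\lambda_2$. In every case, the solvsolitons are the metrics with a minimal orbit.
\end{proof}

\end{document}
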